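\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp Bounds on Magnetization Ratios and Dopant Localization in Nanocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low magnetization of acid-washed Mn-doped ZnS nanocrystals has been attributed to dopant localization on the basis of a few trial distributions. We find the exact minimum of the nearest-neighbor Heisenberg magnetization over all independent doping profiles with a given mean number of dopants and a given limit on their local accumulation. The result holds at the experimental field and temperature, includes clusters of every size, and has a sharp counterpart for correlated doping. For independent doping, the reported ratio of 77\% requires at least 0.340 dopants per crystal, with at least 80\% of them within two bonds of one site. That site need not be central.
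\end{abstract}

\maketitle

\section{Introduction}

In Mn-doped II--VI semiconductors, neighboring Mn ions couple antiferromagnetically and contribute little to the magnetization at moderate fields. The missing moment therefore carries information about the arrangement of the dopants.\cite{SB02} This is especially useful in nanocrystals (NCs), where doping need not be uniform.

Tsujii \emph{et al.}\ measured the magnetization ratio of 3~nm ZnS NCs before and after removing the surface Mn with acid.\cite{TKK03} The mean number of dopants per NC fell from 4.3 to 0.3--0.5, and yet the ratio also fell, from 91\% to 77\%. Schrier and Whaley simulated several concentric doping profiles, keeping clusters of up to three ions and using zero-field susceptibilities.\cite{SW03} With the interior dopants on the four central cation sites they obtained 93.4\% and 80.1\%, and they suggested that these dopants are localized.

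More complete calculations exist for prescribed distributions. Crooker \emph{et al.}\ gave exact probabilities of clusters of up to three ions for layered profiles, and observed that different profiles can have nearly the same magnetization.\cite{CSA00} Suyver \emph{et al.}\ treated pairs in uniformly doped NCs.\cite{Suy01} Gratens and Chitta included clusters of five ions, with an estimate for larger ones, and considered a doped shell.\cite{GC20} Zou \emph{et al.}\ fitted the number of aggregated ions to the temperature dependence of the susceptibility.\cite{Zou15} These methods evaluate or fit a chosen model. To our knowledge, it has not been determined how much localization a measured ratio forces when the profile is unrestricted.

In this paper we answer that question exactly. We minimize the quantum magnetization over the concentrations on all cation sites, at finite field and temperature and without truncating the cluster size. This proves the localization suggested in Ref.~\onlinecite{SW03} and gives the best possible lower bound on the localized fraction. We also show how far correlations between dopants can replace localization, and that the data do not place the dopants at the center.

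\section{Model}

Two cation sites are \emph{bonded} if they share an anion of the NC. Let $\Gamma(v)$ be the set of sites bonded to $v$. The \emph{ball} $B(v)$ consists of the sites at most two bonds from $v$. In zinc-blende ZnS it has at most 55 sites and a radius of 0.77~nm. A set of mutually bonded sites is \emph{complete}, and a complete set of four is a \emph{tetrahedron}. Our theorems use only the fact that no complete set has five sites, so they apply to zinc-blende and wurtzite crystals of any size and shape.

The dopants have spin $S$ and Hamiltonian
\begin{equation}\label{H}
\hat H=-2J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j+g\mu_BH_0\sum_iS_i^z ,
\end{equation}
where $J<0$ and the first sum runs over bonds between occupied sites. Site $i$ is occupied with probability $x_i$, independently of the other sites except in Theorem~\ref{T2}. We call $x=(x_i)$ the \emph{profile} and $x(W)=\sum_{i\in W}x_i$ the \emph{weight} of a set $W$. The total weight $\lambda$ is the mean number of dopants per NC.

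Moments are measured in units of the moment of one free ion at the same field and temperature. If $M$ is the mean moment per NC, the magnetization ratio is $R=M/\lambda$. This is the free-ion normalization of Ref.~\onlinecite{SW03}, and we take the experimental values as they are quoted and interpreted there. A ratio referred to complete saturation would first have to be divided by the Brillouin function, which is 0.86 at 5~T and 5~K.

Let $\mu_k$ be the moment of a complete cluster of $k$ ions, so that $\mu_0=0$ and $\mu_1=1$. These moments are evaluated in the Appendix. For $S=5/2$, $g=2$, $H_0=5$~T, $T=5$~K and $-J/k_B=10$~K, which we use unless stated otherwise,
\begin{equation}\label{mu}
\mu_2=0.0279,\qquad \mu_3=0.1445,\qquad \mu_4=0.0620 .
\end{equation}
If a weight $t$ is spread evenly over one tetrahedron, every cluster is complete. The mean moment is then exactly
\begin{equation}\label{f}
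f(t)=4z(1-z)^3+6\mu_2z^2(1-z)^2+4\mu_3z^3(1-z)+\mu_4z^4,\qquad z=t/4 ,
\end{equation}
and the ratio is $r(t)=f(t)/t$.

We call a number $m$ with $0<m<1$ \emph{admissible} if
\begin{equation}\label{adm}
\mu_2,\mu_3,\mu_4\le\tfrac12
\quad\text{and}\quad
\delta\equiv1-2\mu_2-2\mu_3Y-\tfrac12\mu_4Y^2>0,
\qquad Y=\frac{m}{1-m}.
\end{equation}
For the values in Eq.~(\ref{mu}), every $m\le2/3$ is admissible. At the same field and temperature, every $m\le1/2$ is admissible for all $-J/k_B\ge5$~K. This covers the whole range of exchange constants and washed-sample dopant numbers in Ref.~\onlinecite{SW03}.

\section{Results}

Our main result is the following. Proofs are given in the Appendix.

\begin{theorem}\label{T1}
Let $m$ be admissible, and let $x$ be any profile in which every ball has weight at most $m$. Write its total weight as $\lambda=nm+s$, with $n$ an integer and $0\le s<m$. Then
\begin{equation}\label{main}
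M\ \ge\ nf(m)+f(s)\ \ge\ \lambda\,r(m).
\end{equation}
The first bound is attained by $n$ evenly doped tetrahedra of weight $m$ and one of weight $s$, at least five bonds apart. If $\lambda$ itself is admissible, then $R\ge r(\lambda)$ for every profile, with equality only for one evenly doped tetrahedron.

With $\mu_2,\mu_3,\mu_4$ replaced by zero, so that $r(t)=(1-t/4)^3$, Eq.~(\ref{main}) holds for every $m<1$, every field and temperature, and arbitrary bond-dependent exchange constants $J_{ij}$.
\end{theorem}

The theorem first decides when inhomogeneous doping can explain a measurement at all. Moving the weight of a tetrahedron continuously onto one corner produces every ratio between $r(\lambda)$ and 1. For admissible $\lambda$, a ratio $R\le1$ is therefore attainable if and only if $R\ge r(\lambda)$. Since $r$ is decreasing and $r(0.340)=0.770$, the washed sample requires
\begin{equation}
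\lambda\ge\lambda_c=0.340 .
\end{equation}
The lower end of the reported range is thus excluded. Modified exchange constants cannot bring the threshold below $4(1-0.77^{1/3})\approx0.334$. The bound $R\ge r(m)$ also does not involve the size or total loading of the crystal. Even if these and the profile vary across the sample, some NCs must contain a ball of weight at least $\lambda_c$.

Next, suppose that no ball holds more than a fraction $\theta\ge1/2$ of the total weight. Taking $m=\theta\lambda$ gives
\begin{equation}\label{theta}
R\ \ge\ \theta\,r(\theta\lambda)+(1-\theta)\,r\big((1-\theta)\lambda\big).
\end{equation}
The right side decreases with $\lambda$. For $\lambda=0.5$ and $\theta=0.8$ it is $0.8\times0.73371+0.2\times0.92794=0.7726$, which exceeds 0.77. Hence \emph{every profile with $R=0.77$ and $\lambda\le0.5$ has more than 80\% of its weight in a single ball}. At the value $\lambda=0.42$ adopted in Ref.~\onlinecite{SW03}, the fraction exceeds 89\%. Further values are given in Table~\ref{tab}.

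Equation~(\ref{theta}) cannot be improved, because the interior of the 3~nm NC contains two tetrahedra five bonds apart. Nor can the radius of the balls be reduced to one bond. An evenly doped octahedron has at most $5/6$ of its weight within one bond of any site. For small $\lambda$ its deficit $1-R$ is $\frac23(1-\mu_2/2)\lambda$ to leading order, whereas Eq.~(\ref{theta}) with $\theta=5/6$ would allow only $\frac{13}{24}(1-\mu_2/2)\lambda$.

The weight cannot even be spread evenly over a full ball. A simpler estimate in the Appendix, which we do not claim is sharp, shows that the effective number of doped sites, $\lambda^2/\sum_ix_i^2$, is below 21 whenever $R=0.77$ and $\lambda\le0.5$. The interior of the NC has 216 cation sites.

Dopants may also attract or repel one another during growth. The next result drops the assumption of independence.

\begin{theorem}\label{T2}
Let $\mu_2\le1/2$. Let the occupations have any joint distribution with site probabilities $x_i$ such that both ends of each bond $ij$ are occupied with probability at most $\kappa x_ix_j$. If every ball has weight at most $m$, where $m>0$ is arbitrary, and $\lambda=nm+s$ as above, then
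\begin{equation}\label{corr}
M\ \ge\ \lambda-\tfrac34\kappa\left(1-\tfrac12\mu_2\right)(nm^2+s^2).
\end{equation}
For $m\le1$ and $\kappa m\le4/3$, equality is attained by a distribution on separated tetrahedra.
\end{theorem}

Since $nm^2+s^2\le\lambda m$, a ratio of 77\% requires $\kappa m\ge0.311$. This is the trade-off between attraction and localization. The case $\kappa=1$ includes all distributions in which bonded sites are negatively correlated. If independent doping is rescaled from NC to NC by a random factor of mean 1 and variance $\sigma^2$, then $\kappa=1+\sigma^2$. The last column of Table~\ref{tab} shows that localization is still required when $\sigma$ is 30\%.

\begin{table}
\caption{The minimum ratio $r(\lambda)$ for independent doping, and the percentage of the total weight that some ball must contain if $R=0.77$. The last four columns are rounded down. A dash means that $R=0.77$ is impossible. Except in the column for arbitrary $J_{ij}$, we use $-J/k_B=10$~K and the bounds are sharp before rounding.}
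\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{Independent} & \multicolumn{2}{c}{Correlated}\\
$\lambda$ & $r(\lambda)$ (\%) & 10 K & any $J_{ij}$ & $\kappa=1$ & $\kappa=1.1$\\
\hline
0.30 & 79.5 & -- & -- & -- & 97\\
0.36 & 75.8 & 97 & 96 & 92 & 87\\
0.42 & 72.2 & 89 & 88 & 84 & 79\\
0.50 & 67.6 & 80 & 79 & 74 & 68\\
\end{tabular}
\end{ruledtabular}
\end{table}

Theorem~\ref{T1} shows that the four-site core of Ref.~\onlinecite{SW03} is an extremal profile. At its stated concentration of 10.48\%, its exact ratio is 72.2\% rather than the tabulated 80.1\%. Most of the difference is accounted for by the mean dopant number listed for that simulation, which is 0.31 instead of $4\times0.1048=0.42$.

Finally, both measured ratios can be reproduced in the same 729-atom crystal. Dope one interior tetrahedron at 8.5\%, which gives $\lambda=0.34$ and $R=77.0\%$ for the washed sample. For the as-prepared sample, also dope 25 separate bonds of the exterior shell at $x_o=7.92\%$. Then $\lambda=4.30$ and
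\begin{equation}\label{fit}
R=\frac{f(0.34)+25\,[\,2x_o(1-x_o)+\mu_2x_o^2\,]}{4.30}=91.0\% .
\end{equation}
This profile is an example, and the data do not determine it uniquely. In particular, the Appendix shows that the tetrahedron can be placed at the center, or 1.15~nm from it and directly beneath the exterior shell, with no change in either ratio.

\section{Conclusion}

We have determined the least magnetization compatible with a given number of dopants and a given degree of localization, both for independent doping and for doping with bounded pair correlations. For the washed ZnS:Mn sample, independent doping requires at least 0.340 ions per NC and places at least 80\% of them within 0.77~nm of one site. These figures become 0.334 and 79\% if the exchange constants are left arbitrary. They assume isotropic nearest-neighbor exchange and the quoted value $R=0.77$.

The two measured ratios do not fix the radial position of the doped region. They therefore do not by themselves support the proposal that dopants are retained near the center during growth.\cite{SW03} Testing that proposal calls for a position-sensitive probe. A more precise dopant count would also be informative, since a value below 0.33 would rule out every single independent profile.

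\section{Appendix}

Our starting point is the theorem of Motzkin and Straus.\cite{MS65} It states that if no complete set in a graph has more than $\omega$ sites, then $\sum_{\langle ij\rangle}y_iy_j\le\frac12(1-1/\omega)(\sum_iy_i)^2$ for all $y_i\ge0$. With $\omega=4$, this is the bound $R\ge r(\lambda)$ to first order in $\lambda$. We borrow their device of shifting weight between unbonded sites, which goes back to Zykov.\cite{Zyk49} We also use Hoeffding's method of equalizing independent trials,\cite{Hoe56} and a choice of extremal site modeled on Erd\H{o}s's proof of Tur\'an's theorem.\cite{Erd70} The additional steps are Lemma~\ref{L1}, which treats all orders in the concentration, and Lemma~\ref{L4}, which makes the bound local.

\subsection{Cluster moments}

The exchange term in Eq.~(\ref{H}) commutes with the total spin of each connected cluster, even for bond-dependent $J_{ij}$. Put $\beta=1/k_BT$ and $h=\beta g\mu_BH_0>0$. A multiplet of spin $j$ has Zeeman partition function $Z_j=\sinh[(j+\frac12)h]/\sinh(h/2)$ and polarization
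\[
b_j=(j+\tfrac12)\coth[(j+\tfrac12)h]-\tfrac12\coth(h/2).
\]
Here $b_0=0$, and $b_j$ increases with $j$. A cluster moment is an average of the numbers $b_j/b_S$, so \emph{every cluster has a nonnegative moment}.

For a complete cluster the exchange energy is $|J|j(j+1)$ plus a constant. Hence
\begin{equation}\label{muk}
\mu_k=\frac{1}{b_S}\,
\frac{\sum_jd_{kj}\,e^{-\beta|J|j(j+1)}Z_jb_j}{\sum_jd_{kj}\,e^{-\beta|J|j(j+1)}Z_j},
\end{equation}
where $d_{kj}$ counts the multiplets. For $S=5/2$, addition of angular momenta gives
\begin{align*}
d_{2j}&=1,1,1,1,1,1 &&(j=0,\dots,5),\\
d_{3j}&=2,4,6,5,4,3,2,1 &&(j=\tfrac12,\dots,\tfrac{15}2),\\
d_{4j}&=6,15,21,24,24,21,15,10,6,3,1 &&(j=0,\dots,10).
\end{align*}
At 5~T and 5~K, $h=1.3434$ and $b_S=2.1488$. For $\beta|J|=2$, the three lowest values of $j$ suffice to give $b_S\mu_k=0.0600$, 0.3104 and 0.1331 for $k=2,3,4$. These are the values in Eq.~(\ref{mu}), and they give $\delta>0.24$ at $m=2/3$. For $\beta|J|=1$ one finds $\mu_k=0.151$, 0.262 and 0.241, so that $\delta>0.04$ at $m=1/2$.

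The derivative of Eq.~(\ref{muk}) with respect to $|J|$ is $-\beta/b_S$ times the covariance of $j(j+1)$ and $b_j$. Both increase with $j$, so each $\mu_k$ is nonincreasing in $|J|$. This proves the admissibility statements after Eq.~(\ref{adm}).

\subsection{Proof of Theorem~\ref{T1}}

For a nonempty complete set $K$, let $\partial K$ be the set of outside sites bonded to some site of $K$. The probability that $K$ is a cluster is
\[
P_K=\prod_{i\in K}x_i\prod_{j\in\partial K}(1-x_j).
\]
All other clusters have nonnegative moments, so
\begin{equation}\label{G}
M\ \ge\ G(x)\equiv\sum_K\mu_{|K|}P_K .
\end{equation}
Equality holds if the connected components of the support $\{i:x_i>0\}$ are complete. The function $G$ is affine in each $x_i$, and it is additive over parts of the support with no bond between them.

We prove Eq.~(\ref{main}) for $G$, using only $\mu_k\ge0$ and Eq.~(\ref{adm}). This also covers the last part of the theorem. Indeed, if $\mu_2=\mu_3=\mu_4=0$, then $G$ counts isolated ions, Eq.~(\ref{G}) holds for any $J_{ij}$, and every $m<1$ is admissible. Below, $G_u=\partial G/\partial x_u$, and $G_{uv}$ is the mixed second derivative.

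\begin{lemma}\label{L1}
Suppose that $x(\Gamma(w))\le m$ for all $w$. For distinct unbonded sites $u$ and $v$,
\[
G_{uv}\ \ge\ \delta\sum_{w\in\Gamma(u)\cap\Gamma(v)}a_w,
\qquad
a_w=x_w\prod_{j\in\Gamma(w)\setminus\{u,v\}}(1-x_j).
\]
\end{lemma}

\emph{Proof.} A term $P_K$ contributes only if both $u$ and $v$ lie in $K\cup\partial K$, and they cannot both lie in $K$. Terms with $u,v\in\partial K$ contribute nonnegatively. Among these, the single sites $K=\{w\}$ contribute $\sum_wa_w$.

Now let $u\in K$ and $v\in\partial K$, and choose $w\in K$ bonded to $v$. Then $w\in\Gamma(u)\cap\Gamma(v)$ and $K=\{u,w\}\cup L$, where $L$ is a complete subset of $\Gamma(u)\cap\Gamma(w)$ with zero, one or two sites. Put $y_j=x_j/(1-x_j)$. Since $\Gamma(w)\setminus K\subseteq\partial K$,
\[
-\frac{\partial^2P_K}{\partial x_u\partial x_v}
=x_w\prod_{j\in L}x_j\prod_{j\in\partial K\setminus\{v\}}(1-x_j)
\ \le\ a_w\prod_{j\in L}y_j .
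\]
The hypothesis gives $\sum_{j\in\Gamma(w)}y_j\le Y$. The set $\Gamma(u)\cap\Gamma(w)$ contains no triangle, because a triangle together with $u$ and $w$ would be a complete set of five. By the Motzkin--Straus theorem with $\omega=2$, the sum of $y_jy_k$ over its bonds is at most $Y^2/4$.

The terms with $u\in K$ therefore contribute at least $-(\mu_2+\mu_3Y+\mu_4Y^2/4)\sum_wa_w$. The same holds for those with $v\in K$. Adding the three contributions proves the lemma. $\square$

Let $F(z_1,\dots,z_4)$ be the mean of $\mu_N$, where $N$ is the number of successes in four independent trials with probabilities $z_i$. This is the value of $G$ for a profile supported on a complete set, padded with zeros if the set has fewer than four sites.

\begin{lemma}\label{L2}
If $\sum_iz_i=t<1$, then $F\ge f(t)$, with equality only when all $z_i=t/4$. Moreover, $f$ is strictly concave on $[0,1)$.
\end{lemma}

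\emph{Proof.} Label the variables so that $z_1$ is the largest and $z_2$ the smallest, and put $y_i=z_i/(1-z_i)$. Both $1-z_3$ and $1-z_4$ are at least $z_3+z_4$. Thus $y_3+y_4\le1$ and $y_3y_4\le1/4$. For fixed $z_3$ and $z_4$ we have $F=c_0+c_1(z_1+z_2)+c_2z_1z_2$, where
\begin{align*}
\frac{c_2}{(1-z_3)(1-z_4)}
&=\mu_2-2+(1-2\mu_2+\mu_3)(y_3+y_4)+(\mu_2-2\mu_3+\mu_4)y_3y_4\\
&\le-1-\tfrac34\mu_2+\mu_3+\tfrac14\mu_4\ <\ 0 .
\end{align*}
If $z_1\ne z_2$, replacing both by their mean strictly lowers $F$. The minimum at fixed $t$, which exists by compactness, therefore has all $z_i$ equal. At such a point $f''(t)=\frac{12}{16}c_2<0$. $\square$

Since $f(0)=0$, strict concavity implies that $r$ is strictly decreasing. It also implies $f(t)+f(t')>f(t+t')$ for $t,t'>0$ with $t+t'<1$.

\begin{lemma}\label{L3}
If the total weight $t$ of a profile satisfies $0<t\le m$, then $G\ge f(t)$, with equality only for an evenly doped tetrahedron.
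\end{lemma}

\emph{Proof.} Let $x$ minimize $G$ among profiles of total weight $t$. Lemma~\ref{L1} applies to all these profiles. Suppose that two unbonded sites $u,v$ of the support have a common neighbor $w$ in the support. Then $a_w>0$, so $G_{uv}>0$. Along the line $(x_u+\epsilon,\,x_v-\epsilon)$ the second derivative of $G$ is $-2G_{uv}<0$. Both signs of $\epsilon$ are allowed, which contradicts minimality.

Every connected component of the support is therefore complete. If the components have weights $t_k$, Lemma~\ref{L2} gives $G(x)\ge\sum_kf(t_k)\ge f(t)$. Any profile with $G=f(t)$ is itself a minimizer, and equality in both steps requires a single component with four equal entries. $\square$

\begin{lemma}\label{L4}
If every ball has weight at most $m$, the support of $x$ can be partitioned into sets $V_k$, each contained in a ball, such that $G(x)\ge\sum_kf(x(V_k))$.
\end{lemma}

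\emph{Proof.} We use induction on the size of the support, the empty case being trivial. Write $x|_W$ for the profile equal to $x$ on $W$ and to zero elsewhere. Among all sites $v$ of the support and all subsets $U\subseteq\Gamma(v)$, choose a pair that minimizes $G_v(x|_U)$, and call the minimum $c$.

Let $i$ be any site of the support. The derivative $G_i$ does not depend on $x_i$. By Lemma~\ref{L1}, on profiles between $0$ and $x$ it is nondecreasing in the occupation probability of every site not bonded to $i$. Hence, for every set $W$,
\begin{equation}\label{marg}
G_i(x|_W)\ \ge\ G_i(x|_{W\cap\Gamma(i)})\ \ge\ c .
\end{equation}

Put $B=B(v)$ and $D=B\setminus U$, so that $v\in D$. Empty the sites of $D$ one at a time. Since $G$ is affine in each variable, Eq.~(\ref{marg}) gives
\[
G(x)\ \ge\ G(x|_{U\cup B^c})+c\,x(D)
=G(x|_{B^c})+\big[\,G(x|_U)+c\,x(D)\,\big],
\]
where $B^c$ is the complement of $B$. The equality holds because no bond joins $U$ to $B^c$.

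By the choice of $c$, the bracket is exactly the value of $G$ for the profile that agrees with $x$ on $U$, has weight $x(D)$ at $v$, and vanishes elsewhere. That profile has total weight $x(B)\le m$, so Lemma~\ref{L3} gives
\[
G(x)\ \ge\ G(x|_{B^c})+f(x(B)).
\]
The profile $x|_{B^c}$ satisfies the hypothesis and has a smaller support, which completes the induction. $\square$

The weights $x(V_k)$ lie in $[0,m]$ and sum to $\lambda$. If two of them lie strictly between $0$ and $m$, move them apart at fixed sum until one reaches an endpoint. By concavity this does not increase the sum of the values of $f$. Repeating the step gives
\begin{equation}\label{Gbound}
G(x)\ \ge\ nf(m)+f(s).
\end{equation}
Together with Eq.~(\ref{G}) and $f(s)\ge s\,r(m)$, this proves Eq.~(\ref{main}).

No ball meets two tetrahedra that are at least five bonds apart. The profile described in the theorem therefore satisfies the hypothesis, and its moment is exactly $nf(m)+f(s)$. The uniqueness statement follows from Eq.~(\ref{G}) and Lemma~\ref{L3} with $m=\lambda$. $\square$

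\subsection{Proof of Theorem~\ref{T2}}

Define the deficit of a cluster as its number of ions minus its moment. This is $0$ for a single ion and $2-\mu_2$ for a pair. A cluster of $k\ge3$ ions has at least $k-1$ bonds and a deficit of at most $k\le(2-\mu_2)(k-1)$. In every case the deficit is at most $2-\mu_2$ per bond, so
\begin{equation}\label{bond}
\lambda-M\ \le\ (2-\mu_2)\,\kappa\sum_{\langle ij\rangle}x_ix_j .
\end{equation}
Now apply Eq.~(\ref{Gbound}) to the profile $\epsilon x$, with ball limit $\epsilon m$ and with $\mu_2,\mu_3,\mu_4$ replaced by zero. For small $\epsilon>0$ it reads
\[
\epsilon\lambda-2\epsilon^2\sum_{\langle ij\rangle}x_ix_j
\ \ge\ \epsilon\lambda-\tfrac34\epsilon^2(nm^2+s^2)+O(\epsilon^3).
\]
Letting $\epsilon\to0$ gives $\sum_{\langle ij\rangle}x_ix_j\le\frac38(nm^2+s^2)$, and Eq.~(\ref{corr}) follows.

For equality, use the separated tetrahedra of Theorem~\ref{T1}. On a tetrahedron of weight $t$, give each of the six two-ion configurations probability $\kappa t^2/16$ and each of the four one-ion configurations probability $t/4-3\kappa t^2/16$. Leave it empty otherwise. This is a probability distribution when $t\le1$ and $\kappa t\le4/3$. It has $x_i=t/4$ and mean moment $t-\frac34\kappa(1-\mu_2/2)t^2$. $\square$

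\subsection{The zinc-blende crystal}

To bound the effective number of doped sites, let $q=x/\lambda$ and $P=\sum_iq_i^2$, and let $A$ be the adjacency matrix of the bonds. A cation has at most twelve neighbors, and two distinct cations have at most four in common. Hence $|Aq|^2\le12P+4(1-P)$. Equation~(\ref{bond}) with $\kappa=1$ and the Cauchy--Schwarz inequality give
\[
1-R\ \le\ \lambda\,q\cdot Aq\ \le\ \lambda\sqrt{4P+8P^2}.
\]
For $R=0.77$ and $\lambda\le0.5$ this requires $4P+8P^2\ge0.2116$, and so $1/P<21$.

For the explicit profiles, label the atoms by integer vectors ${\bf a}\in\mathbb Z^4$ with coordinate sum 0 for anions and 1 for cations. The unit vectors ${\bf e}_i$ represent the four anion--cation directions. The anion ${\bf a}$ is surrounded by the tetrahedron of cations ${\bf a}+{\bf e}_i$. The shell number is $\sum_i|a_i|$, and the 729-atom crystal of Refs.~\onlinecite{SW03} and \onlinecite{LL89} consists of shells 0 to 9, with shell 9 as its exterior.

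The tetrahedra around the anions $\pm(3,-3,0,0)$ lie in shells 5 and 7. The coordinates of a site of one and a site of the other differ by at least 10 in total, and one bond changes the coordinates by 2 in total. They are therefore at least five bonds apart, as needed for equality in Eq.~(\ref{theta}).

For an exterior cation ${\bf a}$, the anion ${\bf a}-{\bf e}_i$ belongs to the crystal only if $a_i>0$. The neighbor ${\bf a}-{\bf e}_i+{\bf e}_j$ is then exterior only if $a_j\ge0$. Bonds within the exterior shell thus leave the negative coordinates unchanged. Consider the exterior sites with exactly two negative coordinates. These coordinates sum to $-4$, which gives $6\times3=18$ choices of their positions and values. For each choice the other two coordinates are $(k,5-k)$ with $k=0,\dots,5$, and the six sites form a chain. The two end bonds of each chain supply 36 pairs of sites, with no bond between different pairs.

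The central tetrahedron is bonded to none of these chains. The tetrahedron around $(3,-3,0,0)$, whose center is 1.15~nm from the origin, is bonded only to the two chains with $a_2=-3$ and either $a_3=-1$ or $a_4=-1$. In both cases at least 32 of the pairs remain available. Any 25 of them give Eq.~(\ref{fit}) exactly.

\end{document}
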